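\documentclass[11pt,fleqn]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\newtheorem{Proposition}{Proposition}
\newtheorem{Theorem}{Theorem}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Spin}{\mathrm{Spin}}
\title{A Faber--Krahn inequality on $\mathbb{H}^d$\\ and generalized Cauchy--Riemann systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\thispagestyle{empty}
\hrule
\begin{abstract}
\noindent
Monogenic functions, zero-rest-mass fields and higher gradients of harmonic functions are studied on the real hyperbolic space of dimension $d\geqslant3$. Their largest possible concentration on a set of given volume is determined, together with all the extremals. For square-integrable fields, stability with the optimal exponent is established. A sharp Faber--Krahn inequality follows for the wavelet transform on $L^2(\RR^n)$, for every $n\geqslant2$, with vector-valued Cauchy wavelets as windows. The generalized Wehrl entropy bound is obtained for a family of non-holomorphic discrete series representations of $\Spin(2\ell,1)$.
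\smallskip

\noindent\textbf{AMS classification numbers:} 42C40, 81R30, 30G35, 22E46
\end{abstract}
\hrule

\section{Introduction}
This paper has two aims: to obtain a sharp concentration inequality for wavelet transforms in several variables, and to prove Wehrl-type inequalities for discrete series representations that are not holomorphic.

Both problems live on the hyperbolic space $\HH^d=\{X=(x,y):x\in\RR^{d-1},\,y>0\}$, with metric $y^{-2}|\mathrm{d}X|^2$ and measure $\mathrm{d}\nu=y^{-d}\mathrm{d}X$. For $a=(a',b)\in\HH^d$, put
\begin{align}\label{rho}
\varrho_a(X)=\cosh^{-2}\Big(\frac{\operatorname{dist}(X,a)}{2}\Big)=\frac{4by}{|x-a'|^2+(y+b)^2}.
\end{align}
Suppose first that $d=2$, $m>1$ and $Q=y^m|F|^2$, where $F$ is holomorphic and $\int Q\dd\nu=\int\varrho_a^m\dd\nu$. Then
\begin{align}\label{goal}
\int_\Omega Q\dd\nu\leqslant\int_{\Omega^*}\varrho_a^m\dd\nu,\qquad\qquad
\int\Phi(Q)\dd\nu\leqslant\int\Phi(\varrho_a^m)\dd\nu .
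\end{align}
Here $\Omega^*$ is the ball centered at $a$ with $\nu(\Omega^*)=\nu(\Omega)$, and $\Phi$ is convex with $\Phi(0)=0$. The first inequality is the Faber--Krahn inequality of Ramos and Tilli \cite{RT} for the Cauchy wavelet transform on the line. The second one is the generalized Wehrl bound for $SU(1,1)$, conjectured by Lieb and Solovej \cite{LS3} and proved by Kulikov \cite{Ku}.

Inequalities of this type go back to Lieb's proof \cite{Li} of Wehrl's entropy conjecture for the Heisenberg group. They hold for $SU(2)$ and for the symmetric representations of $SU(N)$ \cite{LS1,LS2}. The proofs of \eqref{goal} rest on the level set method of Nicola and Tilli \cite{NT}; see \cite{Fr} for a unified account and \cite{GGRT,GKMR} for stability in dimension two. For general holomorphic discrete series, the powers $\Phi(t)=t^p$ with integer $p$ are treated in \cite{HZ}.

The level set method uses the subharmonicity of $\log|F|$, which comes from the complex structure. On $\HH^d$ with $d\geqslant3$, Kalaj \cite{Ka} and Kalaj and Ramos \cite{KR} proved analogues of \eqref{goal} for functions that are assumed to be log-subharmonic for the hyperbolic Laplacian. It is also shown in \cite{KR} that the direct link between such functions and wavelet transforms is lost for signals in more than one variable. To our knowledge, the extension of the Ramos--Tilli theorem to wavelet transforms on $\RR^n$ has remained open, and so has the Wehrl entropy bound for the discrete series of $\Spin(d,1)$.

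The Cauchy--Riemann equations have rotation invariant generalizations, introduced by Stein and Weiss \cite{SW}, among which is the Dirac equation. Their solutions need not be log-subharmonic, but a small power $|F|^q$ is subharmonic \cite{CZ,SW}. For the systems used below, this power turns the fundamental solution into the Newtonian kernel, so that no information about the extremals is lost.

We shall prove \eqref{goal} for these systems in every dimension $d\geqslant3$ and find all the cases of equality (Theorem \ref{main}). For square-integrable fields, the deficit will be shown to control the squared distance to the extremals (Theorem \ref{stab}). The higher gradients of harmonic functions will then give the Faber--Krahn inequality for arbitrary signals in $L^2(\RR^n)$, the window being a Poisson wavelet together with its Riesz transforms (Theorem \ref{wav}). The zero-rest-mass fields will give the Wehrl bound for the discrete series of $\Spin(2\ell,1)$ with lowest $K$-type $(k/2,\ldots,k/2)$ (Theorem \ref{wehrl}).

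The plan is the following.
\begin{itemize}
\item Section 2: Generalized Cauchy--Riemann systems, subharmonicity, conformal covariance
\item Section 3: Level sets, Faber--Krahn inequality, convex functionals
\item Section 4: Stability
\item Section 5: Wavelet transforms on $\RR^n$
\item Section 6: Discrete series of $\Spin(2\ell,1)$, Wehrl entropy
\end{itemize}

\section{Generalized Cauchy--Riemann systems}
This section isolates the two properties of a first order system that will be needed, and verifies them for tensor and spinor fields. The material is classical \cite{CZ,Fe,SW}; the short proofs, in the manner of \cite{CGH}, are included to fix the constants.

\subsection{Admissible systems}
Fix integers $d\geqslant3$ and $k\geqslant1$, and set
\begin{align*}
m=d+k-2,\qquad q=\frac{d-2}{m},\qquad e=(0,1)\in\HH^d,\qquad\varrho=\varrho_e .
\end{align*}
Let $V$ be a finite-dimensional Hermitian space; scalar products are linear in the first argument. Let $M_{ij}=-M_{ji}$, $1\leqslant i,j\leqslant d$, be skew-Hermitian operators on $V$. The formula $(AG)_i=\sum_jM_{ij}G_j$ defines a Hermitian operator $A$ on $\CC^d\otimes V$. We consider the constant coefficient system
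\begin{align}\label{CR}
(A+k)\nabla F=0,\qquad\text{that is,}\qquad k\,\partial_iF+\sum_jM_{ij}\,\partial_jF=0,\quad i=1,\ldots,d .
\end{align}
A smooth solution $F:\HH^d\to V$ is called a \emph{field}, and its \emph{density} is
\begin{align*}
Q_F=y^m|F|^2 .
\end{align*}
The system is said to be \emph{admissible} if
\begin{itemize}
\item[(H1)] $A\leqslant m$;
\item[(H2)] some field has density $\varrho^m$.
\end{itemize}
The maps $F(x,y)\mapsto b^{m/2}F(a'+bx,by)$ preserve \eqref{CR} and move the density by a transitive group of isometries. Hence (H2) provides a field with density $\varrho_a^m$ for every $a$.

\begin{Proposition}\label{kato}
Under {\rm(H1)}, every field $F$ is harmonic and $|F|^q$ is subharmonic, both in the Euclidean sense.
\end{Proposition}
\begin{proof}
Applying $\partial_i$ to \eqref{CR} and summing over $i$ gives $k\Delta F=0$. The Hermitian form $[G,G']=\langle(m-A)G,G'\rangle$ is nonnegative. For a real unit vector $\xi$ one has $\sum\xi_i\xi_jM_{ij}=0$, and therefore
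\begin{align*}
&[\xi\otimes F,\xi\otimes F]=m|F|^2,\qquad[\nabla F,\nabla F]=(m+k)|\nabla F|^2,\\
&[\nabla F,\xi\otimes F]=(m+k)\langle\partial_\xi F,F\rangle .
\end{align*}
By the Cauchy--Schwarz inequality, $|\nabla F|^2\geqslant(1+k/m)\big|\nabla|F|\big|^2$ where $F\neq0$. Since $1+k/m=2-q$, at such points
\begin{align*}
\Delta|F|^q=q|F|^{q-2}\Big(|\nabla F|^2-(2-q)\big|\nabla|F|\big|^2\Big)\geqslant0 .
\end{align*}
At the zeros of $F$ the sub-mean value inequality is trivial.
\end{proof}

\subsection{Tensor and spinor fields}
Let $L_{ij}$ be the generators of $\mathfrak{so}(d)$, acting on $\CC^d$ by $L_{ij}e_l=\delta_{jl}e_i-\delta_{il}e_j$. Two families of systems will be used.
\begin{itemize}
\item \emph{Tensor systems.} Here $d$ and $k$ are arbitrary, $V$ is the space of traceless symmetric tensors in $(\CC^d)^{\otimes k}$, and $M_{ij}=L_{ij}$.
\item \emph{Spinor systems.} Here $d$ is even or $k=1$, $V$ is the irreducible $\Spin(d)$-module of highest weight $(k/2,\ldots,k/2)$, and $M_{ij}=2L_{ij}$.
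\end{itemize}
For $k=1$ the spinor system is the Dirac equation and the fields are the monogenic functions. For $k=2$ they are the closed self-dual forms of degree $d/2$. For $d=4$ they are the Euclidean zero-rest-mass fields of spin $k/2$.

\begin{Proposition}\label{adm}
The tensor and the spinor systems are admissible. The tensor system expresses that $\nabla F$ is symmetric and traceless. The spinor system is conformally covariant: if $\varphi$ solves it for a metric $g$, with $\nabla$ the Levi-Civita connection, then $\mathrm{e}^{-mf/2}\varphi$ solves it for $\mathrm{e}^{2f}g$.
\end{Proposition}
\begin{proof}
The Casimir operator $C=-\sum_{i<j}L_{ij}^2$ equals $\sum_i\lambda_i(\lambda_i+d-2i)$ on the module of highest weight $\lambda$. Expanding $C$ on $\CC^d\otimes V$ shows that the operator $(G_i)\mapsto(\sum_jL_{ij}G_j)$ acts on an irreducible component $W$ as the scalar $\frac12(d-1+C_V-C_W)$.

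In the tensor case the components have highest weights $(k+1)$, $(k,1)$ and $(k-1)$, where $(k,1)$ is to be read as $(k)$ if $d=3$ and as $(k,\pm1)$ if $d=4$. The corresponding eigenvalues of $A$ are $-k$, $1$ and $m$. This gives (H1) and the stated meaning of \eqref{CR}. The field $\nabla^k|X+e|^{2-d}$ has norm $\mathrm{const}\cdot|X+e|^{-m}$, by rotation invariance and homogeneity. In view of \eqref{rho}, this gives (H2).

In the spinor case there are two components. One is obtained by adding $1$ to the first entry of the highest weight. The other is obtained by subtracting $1$ from the last entry if $d$ is even, and is $V$ itself if $d$ is odd. The eigenvalues of $A$ are $-k$ and $m$, so that (H1) holds and
\begin{align}\label{quad}
(A+k)(A-m)=0 .
\end{align}
When the orthonormal frames of $g$ and $\widetilde g=\mathrm{e}^{2f}g$ are identified by scaling, the connections are related by $\widetilde\nabla_{e_i}=\nabla_{e_i}+\sum_j(e_jf)L_{ij}$. In orthonormal components,
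\begin{align*}
\widetilde\nabla\big(\mathrm{e}^{-mf/2}\varphi\big)=\mathrm{e}^{-(m/2+1)f}\Big(\nabla\varphi+\tfrac12(A-m)(\mathrm{d}f\otimes\varphi)\Big),
\end{align*}
and the covariance follows from \eqref{quad}.

Thus $F$ is a field if and only if $\varphi=y^{m/2}F$ solves the system for the hyperbolic metric. In the Poincar\'e ball $\{|z|<1\}$ centered at $e$ one has $\varrho=1-|z|^2$, and the metric is $4\varrho^{-2}|\mathrm{d}z|^2$. The fields therefore correspond to the Euclidean solutions $\widetilde F$ on the ball, through
\begin{align}\label{ball}
\varphi=\varrho^{m/2}\widetilde F,\qquad Q_F=\varrho^m|\widetilde F|^2 .
\end{align}
A constant unit vector $\widetilde F$ gives (H2).
\end{proof}

\section{Concentration of the fields}
In this section the decreasing rearrangement of $Q_F$ is compared with that of $\varrho^m$, and the inequalities \eqref{goal} are deduced. The system is assumed to be admissible from now on.

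\subsection{Level sets}
Integration in the ball model gives
\begin{align}\label{N}
N(\alpha):=\int\varrho^\alpha\dd\nu=(4\pi)^{d/2}\,\frac{\Gamma(\alpha-d+1)}{\Gamma(\alpha-d/2+1)},\qquad\alpha>d-1 .
\end{align}
Fix a real number $p$ with $pm>d-1$, and a field $F$ normalized by
\begin{align}\label{norm}
\int Q_F^{\,p}\dd\nu=N(pm).
\end{align}
The value $p=1$ is allowed when $k\geqslant2$. Put
\begin{align*}
u=Q_F^{\,q/2}=y^{(d-2)/2}|F|^q,\qquad u_0=\varrho^{(d-2)/2},\qquad c_d=d(d-2)/4 .
\end{align*}
The hyperbolic Laplacian satisfies $(\Delta_{\HH}+c_d)(y^{(d-2)/2}v)=y^{(d+2)/2}\Delta v$. By Proposition \ref{kato} and \eqref{rho},
\begin{align}\label{sub}
\Delta_{\HH}u+c_du\geqslant0\quad\text{on }\{u>0\},\qquad\Delta_{\HH}u_0+c_du_0=0 .
\end{align}

\begin{Proposition}\label{point}
The density $Q_F$ tends to zero at infinity and $Q_F\leqslant1$. If $Q_F(a)=1$, then $Q_F=\varrho_a^m$.
\end{Proposition}
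\begin{proof}
Use the ball model centered at $a$ and write $u=\varrho_a^{(d-2)/2}v$. By the conformal covariance of the Laplacian, $v$ is subharmonic in the Euclidean sense. One has $Q_F^{\,p}=\varrho_a^{pm}v^{2p/q}$ with $2p/q>1$. The spherical means of $v^{2p/q}$ are at least $v(0)^{2p/q}$, so that
\begin{align*}
Q_F(a)^p\int_{B(a,r)}\varrho_a^{pm}\dd\nu\leqslant\int_{B(a,r)}Q_F^{\,p}\dd\nu,\qquad0<r\leqslant\infty .
\end{align*}
The choice $r=1$ gives the decay, and $r=\infty$ gives $Q_F(a)\leqslant1$. If $Q_F(a)=1$, all the spherical means of $v^{2p/q}$ equal $1$, while those of $v$ are at least $1$. Strict convexity of the power then forces $v=1$.
\end{proof}

Let $u^*(s)$, $s>0$, denote the decreasing rearrangement of $u$ with respect to $\nu$. The next statement replaces the monotonicity formula of \cite{Ku,NT}. The differential inequality in its proof is the one used by Talenti \cite{Ta} and Chiti \cite{Ch} for Dirichlet problems.

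\begin{Proposition}\label{mono}
The ratio $u^*/u_0^*$ is nondecreasing on $(0,\infty)$.
\end{Proposition}
\begin{proof}
Put $\mu(t)=\nu\{u>t\}$, $U(s)=\int_0^su^*$ and $U_0(s)=\int_0^su_0^*$. Let $I(s)$ be the perimeter of a hyperbolic ball of volume $s$. For $t>0$ the set $\{u>t\}$ is relatively compact, and $u$ is smooth near its closure. Let $t\in(0,\max u)$ be a regular value. Balls minimize the perimeter at given volume \cite{Sc}, so the Cauchy--Schwarz inequality, the divergence theorem and \eqref{sub} give
\begin{align*}
I(\mu(t))^2\leqslant\int_{u=t}|\nabla u|\int_{u=t}\frac{1}{|\nabla u|}
=\Big(-\int_{u>t}\Delta_{\HH}u\dd\nu\Big)\big(-\mu'(t)\big)\leqslant-c_d\,U(\mu(t))\,\mu'(t).
\end{align*}
Let $0<s_1<s_2$. For $u^*(s_2)<t<u^*(s_1)$ one has $s_1\leqslant\mu(t)\leqslant s_2$. Divide by $I(\mu(t))^2$ and integrate over these $t$. Since almost every $t$ is regular and $\mu$ is monotone,
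\begin{align*}
0\leqslant u^*(s_1)-u^*(s_2)\leqslant c_d\int_{s_1}^{s_2}\frac{U(s)}{I(s)^2}\dd s .
\end{align*}
Thus $u^*$ is locally Lipschitz and $(u^*)'\geqslant-c_dU/I^2$ almost everywhere. For the radial function $u_0$ every step is an equality, and $(u_0^*)'=-c_dU_0/I^2$.

The Wronskian $\mathcal W=u^*U_0-u_0^*U$ tends to $0$ as $s\to0$ and satisfies $\mathcal W'=(u^*)'U_0-(u_0^*)'U\geqslant0$. Hence $\mathcal W\geqslant0$, and
\begin{align*}
\Big(\frac{u^*}{u_0^*}\Big)'\geqslant\frac{c_d\,\mathcal W}{(I\,u_0^*)^2}\geqslant0
\end{align*}
almost everywhere.
\end{proof}

\subsection{The Faber--Krahn inequality and convex functionals}
Write $P=Q_F^{\,p}$, $P_0=\varrho^{pm}$ and $N=N(pm)$, and introduce
\begin{align*}
\theta(s)=\frac1N\int_0^sP_0^*,\qquad D(s)=\frac1N\int_0^s(P_0^*-P^*),\qquad\delta(F)=\sup_{s>0}D(s).
\end{align*}
If $s$ is the volume of a ball of radius $r$, the ball model gives
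\begin{align}\label{theta}
\theta(s)=\frac{1}{B(d/2,\,pm-d+1)}\int_0^{\tanh^2(r/2)}t^{d/2-1}(1-t)^{pm-d}\dd t ,
\end{align}
where $B$ is the Beta function. Throughout, $\Phi$ denotes a continuous convex function on $[0,1]$ with $\Phi(0)=0$. As $\Phi(t)\leqslant\Phi(1)t$, the integral of $\Phi(P)$ is defined in $[-\infty,\infty)$.

\begin{Theorem}\label{main}
Let $F$ be a field of an admissible system, normalized by \eqref{norm}. Then $\delta(F)\geqslant0$, with equality if and only if $Q_F=\varrho_a^m$ for some $a$. Moreover:
\begin{itemize}
\item[\rm(i)] For every measurable set $\Omega$ with $\nu(\Omega)=s\in(0,\infty)$,
\begin{align}\label{FK}
\frac1N\int_\Omega Q_F^{\,p}\dd\nu\leqslant\theta(s)-\theta(s)\big(1-\theta(s)\big)\,\delta(F).
\end{align}
The left-hand side equals $\theta(s)$ if and only if $Q_F=\varrho_a^m$ for some $a$ and $\Omega$ is, up to a null set, a ball centered at $a$.
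\item[\rm(ii)] If $\Phi$ is not linear, there is a constant $c_\Phi>0$, independent of $F$, such that
\begin{align}\label{convex}
\int\Phi(Q_F^{\,p})\dd\nu\leqslant\int\Phi(\varrho^{pm})\dd\nu-c_\Phi\,\delta(F).
\end{align}
\end{itemize}
\end{Theorem}
\begin{proof}
As in \cite{NT}, regard $D$ as a function of $\theta\in[0,1]$. It vanishes at both ends by \eqref{norm}. Its derivative is $1-(u^*/u_0^*)^{2p/q}$, which is nonincreasing by Proposition \ref{mono}. Hence $D$ is concave in $\theta$, and
\begin{align}\label{concave}
D\geqslant\min(\theta,1-\theta)\,\delta(F)\geqslant\theta(1-\theta)\,\delta(F),\qquad0\leqslant\delta(F)\leqslant1 .
\end{align}
If $\delta(F)=0$, then $P^*=P_0^*$. Thus $\max Q_F=1$, and $Q_F=\varrho_a^m$ by Proposition \ref{point}. The converse is clear. Since $\int_\Omega P\dd\nu\leqslant\int_0^sP^*=N(\theta-D)$, we obtain \eqref{FK}. The statement on $\Omega$ holds because $\varrho_a$ decreases strictly with the distance to $a$.

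For (ii), let $0<t<1$ and recall that $\int(P-t)_+\dd\nu=\sup_{s\geqslant0}\big(\int_0^sP^*-ts\big)$. The continuous function
\begin{align*}
\beta_t(s)=\int(P_0-t)_+\dd\nu-N\theta(s)+ts,\qquad s\geqslant0,
\end{align*}
is nonnegative, tends to infinity with $s$, and vanishes only at $s=\nu\{P_0>t\}>0$. Therefore $\gamma(t)=\inf_s\big[\beta_t(s)+N\theta(s)(1-\theta(s))\big]$ is positive, and \eqref{concave} yields
\begin{align}\label{hinge}
\int(P_0-t)_+\dd\nu-\int(P-t)_+\dd\nu=\inf_{s\geqslant0}\big[\beta_t(s)+ND(s)\big]\geqslant\gamma(t)\,\delta(F).
\end{align}
Every $\Phi$ has the representation
\begin{align*}
\Phi(\sigma)=\Phi(1)\sigma-\int_{(0,1)}\big[(1-t)\sigma-(\sigma-t)_+\big]\dd\Phi'(t),\qquad0\leqslant\sigma\leqslant1,
\end{align*}
in which the bracket and the measure $\mathrm{d}\Phi'$ are nonnegative. Tonelli's theorem, \eqref{norm} and \eqref{hinge} give \eqref{convex} with $c_\Phi=\min\big(1,\int\gamma\dd\Phi'\big)$.
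\end{proof}

Taking for $\Phi$ a power, one finds that for every field $F$ the quantity
\begin{align*}
\Big(\frac{1}{N(pm)}\int_{\HH^d}|F|^{2p}\,y^{pm-d}\dd X\Big)^{1/(2p)},\qquad p>\frac{d-1}{m},
\end{align*}
is nonincreasing in $p$. For $k=1$ this extends Kulikov's contractive inclusions between weighted Bergman spaces \cite{Ku} to monogenic functions in any dimension.

\section{Stability}
It is now shown that, for square-integrable fields, $\delta(F)$ controls the distance to the extremals. Owing to \eqref{concave}, it is enough to examine a single convex functional, and a high power will do.

Assume $k\geqslant2$ and take $p=1$, so that $N=N(m)$. Let $\mathcal H$ be the space of fields with
\begin{align*}
\|F\|^2=\frac1N\int Q_F\dd\nu=\frac1N\int_{\HH^d}|F|^2\,y^{k-2}\dd X<\infty .
\end{align*}
Proposition \ref{point} gives $Q_F\leqslant\|F\|^2$, so $\mathcal H$ is a Hilbert space. The fields with density $\varrho_a^m$, $a\in\HH^d$, will be called \emph{coherent}. Their set is denoted by $\mathcal C$.

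\begin{Theorem}\label{stab}
There is a constant $c>0$, depending only on the system, such that
\begin{align*}
\delta(F)\geqslant c\,\operatorname{dist}(F,\mathcal C)^2\qquad\text{for all }F\in\mathcal H\text{ with }\|F\|=1 .
\end{align*}
\end{Theorem}
\begin{proof}
Constants denoted by $C$ depend only on the system. After a translation and a dilation, $Q_F$ attains its maximum at $e$. Put $Q_0=\varrho^m$ and $r=\operatorname{dist}(\cdot,e)$.

Let $E:\mathcal H\to V$ be the evaluation at $e$. The operator $E^*E$ has finite rank, and its largest eigenvalue is $1$ by (H2) and Proposition \ref{point}. The unit vectors of the corresponding eigenspace $\mathcal E$ are coherent, and $E^*E\leqslant1-\kappa$ on $\mathcal E^\perp$ for some $\kappa\in(0,1)$. We may suppose that $F\notin\mathcal E$ and write
\begin{align*}
F=\sqrt{1-\varepsilon^2}\,F_0+\varepsilon G,\qquad F_0\in\mathcal E,\quad G\in\mathcal E^\perp,\quad\|F_0\|=\|G\|=1,\quad0<\varepsilon\leqslant1 .
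\end{align*}
Then $\operatorname{dist}(F,\mathcal C)^2\leqslant2\varepsilon^2$. With $h=y^m\operatorname{Re}\langle G,F_0\rangle_V$ one has $|h|\leqslant(Q_0Q_G)^{1/2}\leqslant1$ and
\begin{align}\label{QF}
Q_F=(1-\varepsilon^2)Q_0+2\varepsilon\sqrt{1-\varepsilon^2}\,h+\varepsilon^2Q_G,\qquad h(e)=0,\qquad Q_G(e)\leqslant1-\kappa .
\end{align}
In particular $\max Q_F\leqslant1-\kappa\varepsilon^2$. Given any $\varepsilon_0>0$, the case $\varepsilon\geqslant\varepsilon_0$ is thus settled by
\begin{align*}
N\delta(F)\geqslant\int(Q_0-1+\kappa\varepsilon_0^2)_+\dd\nu>0 .
\end{align*}

Suppose now that $\varepsilon\leqslant1/2$. The fields $F_0$ and $G$ are harmonic and bounded by $y^{-m/2}$. The first and second derivatives of $h$ and $Q_G$ are therefore bounded by $C$ on $\{r\leqslant1\}$. Since $\nabla Q_F(e)=\nabla Q_0(e)=0$, \eqref{QF} gives $|\nabla h(e)|\leqslant C\varepsilon$. Consequently, on all of $\HH^d$,
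\begin{align}\label{local}
|h|\leqslant C(r^2+\varepsilon),\qquad Q_0(Q_G-Q_0)\leqslant-\kappa+Cr .
\end{align}
Let $j\geqslant3$ be an integer. The functions $Q_0$, $Q_G$ and $|h|$ are at most $1$ and have integrals at most $N$. Expanding \eqref{QF} gives, uniformly in $F_0$ and $G$,
\begin{align*}
\int(Q_F^{\,j}-Q_0^{\,j})\dd\nu={}&2j\varepsilon\int Q_0^{\,j-1}h\dd\nu\\
&+\varepsilon^2\int Q_0^{\,j-2}\big[jQ_0(Q_G-Q_0)+2j(j-1)h^2\big]\dd\nu+O_j(|\varepsilon|^3).
\end{align*}
For fixed $F_0$ and $G$, this expansion is valid for all small $\varepsilon$ of either sign, and its left-hand side is nonpositive by Theorem \ref{main}. The linear term therefore vanishes.

By Laplace's method, the mean of $r^i$ for the probability measure proportional to $Q_0^{\,j-2}\mathrm{d}\nu$ is $O(j^{-i/2})$ as $j\to\infty$. By \eqref{local}, the mean of the bracket is then at most
\begin{align*}
-\kappa j+Cj^{1/2}+C+Cj^2\varepsilon^2 .
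\end{align*}
Fix $j$ so large that the first three terms add up to at most $-1$. There are then constants $c_1,\varepsilon_0>0$ such that $\int(Q_0^{\,j}-Q_F^{\,j})\dd\nu\geqslant c_1\varepsilon^2$ for $\varepsilon\leqslant\varepsilon_0$. On the other hand, convexity and an integration by parts give
\begin{align*}
\int(Q_0^{\,j}-Q_F^{\,j})\dd\nu&\leqslant j\int_0^\infty(Q_0^*)^{j-1}(Q_0^*-Q_F^*)\dd s\\
&=-jN\int_0^\infty D\dd\big[(Q_0^*)^{j-1}\big]\leqslant jN\delta(F).
\end{align*}
Hence $\delta(F)\geqslant c_1\varepsilon^2/(jN)$ for $\varepsilon\leqslant\varepsilon_0$.
\end{proof}

The exponent $2$ cannot be lowered. Indeed, let $F_0\in\mathcal C$ and let $\Omega$ be the ball of volume $s$ with the same center. The Hermitian form $\theta(s)\|F\|^2-N^{-1}\int_\Omega Q_F\dd\nu$ lies between $0$ and $\|F\|^2$ and vanishes at $F_0$. It is therefore at most $\|F-F_0\|^2$. For a unit vector $F$ it is at least $D(s)$, whence $\delta(F)\leqslant\operatorname{dist}(F,\mathcal C)^2$.

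\section{Wavelet transforms on $\RR^n$}
Here the tensor systems are applied to signals in $n=d-1\geqslant2$ variables. The wavelet transform is seen to extend an arbitrary signal to a field on the half-space.

Let $k\geqslant2$. For $\xi\in\RR^n\setminus\{0\}$, the vector $\zeta(\xi)=2^{-1/2}(i\xi/|\xi|,-1)\in\CC^{n+1}$ has norm $1$ and satisfies $\sum_j\zeta_j^2=0$. Define the window by
\begin{align*}
\widehat\psi(\xi)=\Big(\frac{2^{k-1}}{(k-2)!}\Big)^{1/2}|\xi|^{(k-1)/2}\,\mathrm{e}^{-|\xi|}\;\zeta(\xi)^{\otimes k},
\end{align*}
and the wavelet transform of $f\in L^2(\RR^n)$ by
\begin{align*}
Wf(x,y)=\Big(\frac{y}{2\pi}\Big)^{n/2}\int_{\RR^n}\widehat f(\xi)\,\widehat\psi(y\xi)\,\mathrm{e}^{ix\cdot\xi}\dd\xi ,
\end{align*}
where $f\mapsto\widehat f$ is the unitary Fourier transform. Up to constants, the components of $\psi$ are a radial Poisson wavelet and its iterated Riesz transforms of order at most $k$. For $n=1$ the same formula gives the Cauchy wavelet transforms of the positive and negative frequency parts of $f$. Since $\int_0^\infty|\widehat\psi(y\xi)|^2\,\mathrm{d}y/y=1$, Plancherel's theorem gives $\int|Wf|^2\dd\nu=\|f\|_2^2$.

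\begin{Theorem}\label{wav}
Let $n\geqslant2$ and $k\geqslant2$. Let $\Omega\subset\HH^{n+1}$ have the hyperbolic volume of a ball of radius $r\in(0,\infty)$. Then, for every $f\in L^2(\RR^n)$,
\begin{align*}
\int_\Omega|Wf(x,y)|^2\,\frac{\mathrm{d}x\,\mathrm{d}y}{y^{n+1}}\leqslant\frac{\|f\|_2^2}{B\big(\frac{n+1}{2},k-1\big)}\int_0^{\tanh^2(r/2)}t^{(n-1)/2}(1-t)^{k-2}\dd t .
\end{align*}
For $f\neq0$, equality holds if and only if $\Omega$ is, up to a null set, a hyperbolic ball with some center $(a',b)$, and $\widehat f$ is a multiple of $|\xi|^{(k-1)/2}\mathrm{e}^{-b|\xi|-ia'\cdot\xi}$.
\end{Theorem}
\begin{proof}
One has $Wf=y^{m/2}F$ with $m=n+k-1$ and
\begin{align}\label{ext}
F(x,y)=\mathrm{const}\int\widehat f(\xi)\,|\xi|^{(k-1)/2}\,\zeta(\xi)^{\otimes k}\,\mathrm{e}^{ix\cdot\xi-y|\xi|}\dd\xi .
\end{align}
The gradient of the integrand is a multiple of $\zeta^{\otimes(k+1)}$, which is symmetric and traceless. Thus $F$ is a field of the tensor system and $Q_F=|Wf|^2$. The inequality follows from \eqref{FK} and \eqref{theta} with $p=1$.

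It remains to decide when $F$ is a multiple of a coherent field, and the center may be taken to be $e$. If $\widehat f=|\xi|^{(k-1)/2}\mathrm{e}^{-|\xi|}$, then \eqref{ext} is a multiple of
\begin{align*}
\nabla^k\int|\xi|^{-1}\mathrm{e}^{ix\cdot\xi-(y+1)|\xi|}\dd\xi=\mathrm{const}\cdot\nabla^k|X+e|^{1-n},
\end{align*}
as required. Conversely, by Proposition \ref{point}, any such $f$ maximizes $|Wf(e)|/\|f\|_2$. In polar coordinates,
\begin{align*}
&|Wf(e)|^2=\mathrm{const}\iint_{S^{n-1}\times S^{n-1}}g(\omega)\overline{g(\omega')}\,(1+\omega\cdot\omega')^k\dd\omega\dd\omega',\\
&g(\omega)=\int_0^\infty\widehat f(t\omega)\,t^{(k-1)/2}\mathrm{e}^{-t}\,t^{n-1}\dd t .
\end{align*}
The Cauchy--Schwarz inequality in $t$ forces $\widehat f(t\omega)=\mathrm{const}\cdot g(\omega)\,t^{(k-1)/2}\mathrm{e}^{-t}$. The kernel is rotation invariant and positive almost everywhere, so its top eigenspace consists of the constants. Hence $g$ is constant.
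\end{proof}

For $k=2$ the bound is simply $\tanh^{n+1}(r/2)\,\|f\|_2^2$.

\section{Discrete series of $\Spin(2\ell,1)$}
In this section the square-integrable spinor fields are shown to carry a discrete series representation, and Theorem \ref{main} is turned into an inequality for its matrix coefficients.

\subsection{The representation}
Let $d=2\ell\geqslant4$ and $k\geqslant2$, and consider the spinor system. Let $\mathsf G$ be the identity component of $\Spin(d,1)$, let $K=\Spin(d)$ be the stabilizer of $e$, and let $\tau$ be the representation of $K$ on $V$. By Proposition \ref{adm}, $\mathcal H$ is a closed invariant subspace of the $L^2$ sections of $\mathsf G\times_KV$. Let $\pi$ be the resulting unitary representation.

We use the ball model \eqref{ball}, in which $K$ acts by $\widetilde F(z)\mapsto\tau(o)\widetilde F(o^{-1}z)$, $o\in K$. The constants form an isometric copy of $V$ in $\mathcal H$. By the mean value property, the orthogonal projection onto $V$ is $\Pi F=\widetilde F(0)$. Hence
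\begin{align}\label{husimi}
Q_F(g\cdot e)=\big|\Pi\,\pi(g)^{-1}F\big|^2,\qquad g\in\mathsf G .
\end{align}

\begin{Proposition}\label{irr}
The representation $\pi$ is irreducible, and hence belongs to the discrete series. For every $g\in\mathsf G$, the restriction of $\Pi\,\pi(g)$ to $V$ is a nonzero multiple of $\tau(o)$ for some $o\in K$.
\end{Proposition}
\begin{proof}
By the branching rule, $V$ remains irreducible under $\Spin(d-1)$. Let $v\mapsto T(z)v$ be a $K$-equivariant map from $V$ to $\mathcal H$. Then $T(z)$ commutes with the stabilizer of $z$, so it is a scalar. This scalar is radial and harmonic, hence constant. Thus $V$ is the whole $\tau$-isotypic part of $\mathcal H$.

A nonzero closed invariant subspace contains, by transitivity, a field with $\Pi F\neq0$. It therefore contains $V$. A subspace and its orthogonal complement cannot both do so, which proves irreducibility.

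Finally, write $g=o_1g'o_2$, where $o_1,o_2\in K$ and $g'$ is a transvection along a geodesic through $e$. The operator $\Pi\,\pi(g')|_V$ commutes with $\Spin(d-1)$, so it is a scalar. It is nonzero by \eqref{husimi}.
\end{proof}

By \eqref{husimi}, $Q_F$ is the Husimi function of the state $F$ on $\mathsf G/K$, and the coherent fields are the vectors $\pi(g)v$ with $v\in V$, $|v|=1$. Theorems \ref{main} and \ref{stab} thus give, for every $\ell\geqslant2$ and every $\Phi$, the generalized Wehrl bound on $\mathsf G/K$ and its stability. Taking $\Phi(t)=t\log t$ and differentiating \eqref{N}, one finds for $\|F\|=1$ and some $c>0$
\begin{align}\label{entropy}
-\frac{1}{N(m)}\int Q_F\log Q_F\dd\nu\geqslant\sum_{j=0}^{\ell-1}\frac{2\ell+k-2}{k-1+j}+c\,\operatorname{dist}(F,\mathcal C)^2 .
\end{align}

\subsection{Scalar matrix coefficients}
Let $v_0\in V$ be a unit highest weight vector, and let $\mathrm{d}o$ be the Haar probability measure of $K$. To pass from $\mathsf G/K$ to $\mathsf G$, one needs the compact inequality
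\begin{align}\label{compact}
\int_K\Phi\big(|\langle w,\tau(o)v_0\rangle|^2\big)\dd o\leqslant\int_K\Phi\big(|\langle v_0,\tau(o)v_0\rangle|^2\big)\dd o,\qquad w\in V,\quad|w|=1 .
\end{align}
For $\ell=2$ and $\ell=3$, the group $K$ acts on $V$ as $SU(2)$ on $\mathrm{Sym}^k\CC^2$ and as $SU(4)$ on $\mathrm{Sym}^k\CC^4$, respectively. In these cases \eqref{compact} holds for all $\Phi$, by the theorems of Lieb and Solovej \cite{LS1,LS2}. For powers it holds for every $\ell$, by a second variation argument in the spirit of \cite{FL}. We believe that this argument for compact groups has appeared in recent work and claim no novelty for it; it is given to keep the paper self-contained.

\begin{Proposition}\label{power}
For $\Phi(t)=t^p$, $p>1$, the inequality \eqref{compact} holds, with equality only if $w\in\tau(K)v_0$ up to a phase.
\end{Proposition}
\begin{proof}
Write $f_w(o)=\langle w,\tau(o)v_0\rangle$. Let the unit vector $w$ maximize the $C^2$ function $J=\int|f_w|^{2p}$, and put $f=f_w$. For $h\perp w$, the first and second variations give
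\begin{align*}
&\int|f|^{2p-2}\bar ff_h=0,\\
&\mathcal B(h):=\int|f|^{2p-2}|f_h|^2+2(p-1)\int|f|^{2p-4}(\operatorname{Re}\bar ff_h)^2-J|h|^2\leqslant0 .
\end{align*}
Let $(Y_i)$ be a basis of the Lie algebra of $K$, orthonormal for an invariant scalar product. Define $\eta=\sum\eta_iY_i$ by $\langle Y_iw,w\rangle=\sqrt{-1}\,\eta_i$, and put $h_i=Y_iw-\sqrt{-1}\,\eta_iw$. The vector $h_i$ is orthogonal to $w$ and tangent to a curve of maximizers, so $\mathcal B(h_i)=0$. Hence
\begin{align*}
0\leqslant\mathcal B(h_i)-\mathcal B(\sqrt{-1}\,h_i)=2(p-1)\operatorname{Re}\int|f|^{2p-4}(\bar ff_{h_i})^2 .
\end{align*}
Let $\lambda$ be the highest weight. The invariant operator $\sum Y_i\otimes Y_i$ multiplies $v_0\otimes v_0$ by $-|\lambda|^2$, so that $\sum_if_{Y_iw}^2=-|\lambda|^2f^2$. Substitute $f_{Y_iw}=f_{h_i}+\sqrt{-1}\,\eta_if$ and integrate against $|f|^{2p-4}\bar f^2$. The cross terms vanish by the first variation, and one finds
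\begin{align*}
\big(|\eta|^2-|\lambda|^2\big)J=\sum_i\int|f|^{2p-4}(\bar ff_{h_i})^2\geqslant0 .
\end{align*}
After moving $w$ by $K$, the element $\eta$ lies in the Cartan subalgebra. It is then a convex combination, with positive coefficients, of the weights occurring in $w$. All weights have length at most $|\lambda|$, with equality only on the Weyl orbit of $\lambda$. Thus $w$ is an extreme weight vector, and lies in $\tau(K)v_0$ up to a phase.
\end{proof}

Normalize the Haar measure of $\mathsf G$ as $\mathrm{d}g=N(m)^{-1}\dim V\,\mathrm{d}\nu\,\mathrm{d}o$. By \eqref{husimi} and Schur orthogonality, $\int_{\mathsf G}|\langle F,\pi(g)v_0\rangle|^2\dd g=\|F\|^2$.

\begin{Theorem}\label{wehrl}
Let $\ell\geqslant2$, $k\geqslant2$, and let $F\in\mathcal H$ be a unit vector. The inequality
\begin{align*}
\int_{\mathsf G}\Phi\big(|\langle F,\pi(g)v_0\rangle|^2\big)\dd g\leqslant\int_{\mathsf G}\Phi\big(|\langle v_0,\pi(g)v_0\rangle|^2\big)\dd g
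\end{align*}
holds for $\Phi(t)=t\log t$ and for $\Phi(t)=t^p$ with any real $p>1$. If $\ell=2$ or $\ell=3$, it holds for every $\Phi$. For $\Phi(t)=t^p$, equality holds if and only if $F\in\pi(\mathsf G)v_0$ up to a phase.
\end{Theorem}
\begin{proof}
In each of the stated cases, \eqref{compact} holds for all the functions $\Phi(\sigma\,\cdot)$, $0\leqslant\sigma\leqslant1$. For $t\log t$ this follows by differentiating Proposition \ref{power} at $p=1$, where both sides agree. Define the convex function
\begin{align*}
\Psi(\sigma)=\dim V\int_K\Phi\big(\sigma|\langle v_0,\tau(o)v_0\rangle|^2\big)\dd o .
\end{align*}
On a coset $gK$ one has $\langle F,\pi(go)v_0\rangle=\langle\Pi\,\pi(g)^{-1}F,\tau(o)v_0\rangle$. By \eqref{husimi}, \eqref{compact} and Theorem \ref{main},
\begin{align*}
\int_{\mathsf G}\Phi\big(|\langle F,\pi(g)v_0\rangle|^2\big)\dd g\leqslant\frac{1}{N(m)}\int\Psi(Q_F)\dd\nu\leqslant\frac{1}{N(m)}\int\Psi(\varrho^m)\dd\nu .
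\end{align*}
For $F=v_0$ both steps are equalities, the first one by Proposition \ref{irr}. This proves the inequality.

For a power, equality in the second step forces $F=\pi(g)v$ with $v\in V$. By Propositions \ref{irr} and \ref{power}, equality in the first step then forces $v\in\tau(K)v_0$ up to a phase. The converse follows from the invariance of the Haar measure.
\end{proof}

For the de Sitter group $\Spin(4,1)$, the compact factor contributes the entropy $k/(k+1)$ of a spin coherent state \cite{LS1}. Together with \eqref{entropy}, this gives the sharp bound
\begin{align*}
-\int_{\mathsf G}|\langle F,\pi(g)v_0\rangle|^2\log|\langle F,\pi(g)v_0\rangle|^2\dd g\geqslant\frac{k+2}{k-1}+\frac{k+2}{k}+\frac{k}{k+1}.
\end{align*}

\section{Conclusion}
The concentration inequalities of Kulikov and of Ramos and Tilli have been extended from holomorphic functions to generalized Cauchy--Riemann systems on $\HH^d$, with their extremals and, for square-integrable fields, with optimal stability. This has given a sharp Faber--Krahn inequality for wavelet transforms in any number of variables, and the Wehrl entropy bound for an infinite family of discrete series of each group $\Spin(2\ell,1)$.

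Some questions remain. The windows of Theorem \ref{wav} are vector-valued and their order $k$ is an integer; nothing is asserted about the optimal sets for a single scalar window. For $\ell\geqslant4$, Theorem \ref{wehrl} will hold for all convex functions as soon as the compact inequality \eqref{compact} does. The other discrete series of $\Spin(2\ell,1)$ are not covered: their lowest $K$-types split under $\Spin(2\ell-1)$, so the densities of their coherent states need not be radial, and a different method seems to be required.

\end{document}
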